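\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\real}{\mathbb{R}}
\newcommand{\EXP}{\operatorname{EXP}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{{\bf Stable manifolds and Fedosov's exponential mapping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Emmrich and Weinstein proved that a classical analog of Fedosov's
iteration converges for analytic connections and yields the geodesic
exponential mapping. They asked for a geometric construction of its
symplectic counterpart, and suggested that this might be the Moser
correction of the geodesic exponential. In this paper, Fedosov's
normalized flatness equation is solved exactly near the zero section, for
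every smooth symplectic connection. The solution is unique, and is the
stable manifold of a Hamiltonian system. The symplectic exponential of a
vector is the point where a curve obeying a third order variational
equation comes to rest. The suggested formula is shown to be true on
surfaces and for connections of Ricci type, and generically false from
dimension four on. Finally, the quantum connection and its flat sections
are constructed with smooth coefficients on one neighborhood of the zero
section, to all orders in $\hbar$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Fedosov's quantization \cite{F1} of a symplectic manifold $P$ rests on a
flat connection which is obtained, one degree at a time, as a formal power
series on the fibres of $TP$. Emmrich and Weinstein \cite{EW} applied the
same iteration to an ordinary manifold with a torsion-free connection.
Their main result is that, for real-analytic data, the series converges
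near the zero section $Z$, and that with Fedosov's normalization its leaves
are the fibres of the usual exponential mapping. For smooth data they
obtained a statement about jets. We strengthen this result in three ways.
\begin{enumerate}
\item For smooth data and any normalization, the classical equation has a
unique germ of {\em smooth} solution along $Z$, in both the ordinary and
the symplectic setting (Theorems \ref{thm-ord} and \ref{thm-sympl}). The
proof supplies the geometric construction of the symplectic exponential
mapping requested in \cite[Section 3]{EW}.
\item The formula for this mapping proposed in the same place is correct
through order five and generically wrong at order six when $\dim P\geq4$.
We compute the error (Theorem \ref{thm-moser}).
\item Existence, uniqueness and analyticity extend to Fedosov's {\em
quantum} connection and its flat sections, on a domain independent of the
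order in $\hbar$ (Theorem \ref{thm-quantum}).
\end{enumerate}

There are two parts. Sections \ref{sec-earlier} and \ref{sec-mech} are
informal; they review earlier work and explain the idea. Sections
\ref{sec-decay} through \ref{sec-quantum} contain the precise statements
and the proofs, and can be read on their own.

\section{Formal connections and exponential mappings}
\label{sec-earlier}

The non-symplectic theorem of \cite{EW} is by now well understood in its
formal version. Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} described the
jet of the exponential mapping as a Poincar\'e--Birkhoff--Witt isomorphism.
This led to algebraic proofs of the theorem, and to its extension to graded
manifolds by Liao and Sti\'enon \cite{LS} and to Lie pairs by Sti\'enon and
Xu \cite{SX}. Chang and Liao \cite{CL} studied the dependence on the
choices made.

The symplectic case is harder, since $\exp_p$ is usually not symplectic and
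there is no ready-made mapping to compare with. The symplectic iteration of
\cite{EW} yields jets of Darboux charts $\EXP_p:T_pP\to P$, which have been
used, for instance, by Reshetikhin and Yakimov \cite{RY}. Xu \cite{Xu} gave
axioms for quantum exponential maps and proved them equivalent to Fedosov
connections. All of these objects are formal along the fibres.

Smooth families of Darboux charts are easy to produce by the deformation
method of Moser and Weinstein \cite{Mo,We}, and Emmrich and Weinstein
suggested that this method, applied to $\exp_p$, might reproduce $\EXP_p$.
Karasev \cite{Ka} obtained non-formal exponential mappings from a related
zero curvature equation, with a parity condition in place of Fedosov's
normalization. The difficulty is to satisfy flatness and that normalization
simultaneously. Borel's lemma does not help, as it leaves an error
vanishing to infinite order on $Z$. We know of no earlier smooth solution
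of this problem, or of a decision on the suggested formula.

\section{A mechanical model}
\label{sec-mech}

In \cite{EW} the solder form is interpreted as friction: a particle moves
along a geodesic, slows down, and stops at $\exp_p(v)$. In the symplectic
case it feels an additional force, which depends on the unknown connection.
Our idea is to treat this force as an independent variable $z$. Position,
velocity and force then obey a closed Hamiltonian system, in which the
velocity tends to decay and the force tends to grow. For each small initial
velocity, exactly one small initial force lets the particle come to rest.
That force is Fedosov's one-form.

Let $R(u,u')=[\nabla_u,\nabla_{u'}]-\nabla_{[u,u']}$ be the curvature of
the symplectic connection, and define a cubic map $K:TP\to TP$ by
\begin{equation}\label{eq-K}
\omega(K(y),u)=\tfrac12\,\omega(R(y,u)y,y).
\end{equation}
After $z$ is eliminated, the equation of motion is
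\begin{equation}\label{eq-third}
\nabla_t^2\dot\gamma-\dot\gamma+K(\dot\gamma)=0 ,
\end{equation}
and $\EXP_p(v)=\lim_{t\to\infty}\gamma(t)$, where $\gamma$ is the small
solution with $\dot\gamma(0)=v$. On the unit sphere, $K(y)=\frac12|y|^2y$.
The speed at distance $\rho$ from the end point is then $2\sin(\rho/2)$, so
$\EXP_p$ is the inverse of Lambert's equal-area projection.

The same curves solve the quantum problem. Their flow contracts each leaf
to a point, so it provides a Poincar\'e lemma along the leaves, and each
quantum correction is an integral along these curves. The series in $\hbar$
remains formal throughout.

Several of our tools are borrowed. The two-form $\sigma_r$ below is a
coupling form in the sense of \cite{GLS}. Our phase space is a version of
the one in which Grigoriev and Lyakhovich \cite{GL} read Fedosov's
connection as a system of first class constraints. Lemma \ref{lem-decay} is
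an instance of the Lyapunov--Perron construction of stable manifolds (see
\cite{HPS} for the general theory), and the symplectic property of the
projection along stable fibres is familiar from \cite{DLS}. Lagrangians
containing $\omega(\dot x,\ddot x)$ occur, in the flat plane, in
\cite{LSZ}.

\section{Construction of decaying solutions}
\label{sec-decay}

Consider the system
\begin{equation}\label{eq-sys}
\dot x=y,\qquad \dot y=-y-z+A(x,y,z),\qquad \dot z=z+B(x,y,z)
\end{equation}
for $x,y,z\in\real^n$, where $A$ and $B$ are smooth and are $O(|y|^2+|z|^2)$.
Let $C_b$ be the Banach space of bounded continuous vector-valued functions
on $[0,\infty)$, and let $\calb\subset C_b$ be the Banach space with norm
$\sup_t e^{t/2}|w(t)|$.

\begin{lemma}\label{lem-decay}
Let $O$ be a sufficiently small neighborhood of $(p_0,0,0)$. For $(p,v)$
near $(p_0,0)$, there is exactly one solution of (\ref{eq-sys}) with
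$x(0)=p$, $y(0)=v$ which remains in $O$ for all $t\geq0$. The pair
$w=(y,z)$ is a smooth function of $(p,v)$ with values in $\calb$, and
\[ z(0)=O(|v|^2),\qquad x(\infty)=p+v+O(|v|^2). \]
If $A$ and $B$ are analytic, so is the dependence on $(p,v)$.
\end{lemma}

\pf
For bounded $w$, the system is equivalent to $x(t)=p+\int_0^ty$ and
\[
y(t)+\int_0^te^{s-t}z\,ds=e^{-t}v+\int_0^te^{s-t}A\,ds,\qquad
z(t)=-\int_t^\infty e^{t-s}B\,ds .
\]
Write $(A,B)=C(x,w)w$, with a smooth matrix $C$ vanishing at $w=0$. The
last two equations take the form
\begin{equation}\label{eq-int}
Lw=(e^{-t}v,0)+G\bigl(C(x,w)w\bigr).
\end{equation}
The linear operators $L$ and $G$ are bounded on both $C_b$ and $\calb$, and
$L$, being triangular, is invertible on both.

The map $(p,w)\mapsto x$ is bounded and linear from $\real^n\times\calb$ to
$C_b$. Composition with $C$ is smooth on $C_b$ near the constant function
$(p_0,0,0)$, and multiplication $C_b\times\calb\to\calb$ is bounded. Thus
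the last term of (\ref{eq-int}) is a smooth map into $\calb$, vanishing to
second order at $w=0$. The implicit function theorem gives a unique small
solution in $\calb$, smooth in $(p,v)$ and equal to
$(e^{-t}v,0)+O(|v|^2)$. In the analytic case we use the holomorphic
implicit function theorem.

Now take any solution which remains in $O$. Along it, $C$ is a uniformly
small function of $t$. With this function frozen, (\ref{eq-int}) is a
linear equation having exactly one solution in $C_b$, and having a solution
in $\calb$ of norm $O(|v|)$. Hence $w$ is small in $\calb$, and is the
solution already found.
\QED

Let $P$ be an $n$-manifold, with tangent bundle $\pi:TP\to P$ and zero
section $Z$. Let $W$ be a vector field near the zero section of
$TP\oplus TP$ which has the form (\ref{eq-sys}) in induced coordinates. By
uniqueness, the functions $(p,v)\mapsto z(0)$ found in different charts
agree near $Z$, so they define a smooth map $z$ on a neighborhood $U_1$ of
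$Z$. A time translate of a solution remaining in $O$ also remains in $O$.
Therefore $W$ is tangent to the graph of $z$, if $U_1$ is small. We call
this graph the {\em stable manifold}.

Let $V$ be the vector field induced by $W$ on $U_1$, and $\phi_t$ its flow.
Let $U$ be the set of points whose forward trajectory stays in $U_1$ and
converges to a point of $Z$. A trajectory converging to $0_q$ enters the
region where the lemma applies at $q$, and so do the neighboring
trajectories. Hence $U$ is an open neighborhood of $Z$ with
$\phi_t(U)\subset U$ for $t\geq0$, and
\[ \EXP=\lim_{t\to\infty}\pi\circ\phi_t:U\to P \]
is smooth, or analytic if $W$ is. It is constant on trajectories. In a
chart about the limit point, $\phi_t=(x_t,y_t)$ satisfies
\begin{equation}\label{eq-decay}
x_t-\EXP=O(e^{-t/2}),\qquad y_t=O(e^{-t/2}),
\end{equation}
locally uniformly on $U$ and with all derivatives.

\section{Smooth connections and the exponential map}
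\label{sec-ord}

Fix a torsion-free connection $\nabla$ on $P$. It identifies a tangent
vector to $TP$ at $y$ with a pair $(u,w)$, its horizontal and vertical
parts. We write $E$ for the Euler field of $TP$, $m_s$ for multiplication
by $s$, and $O_k$ for a smooth quantity vanishing to order $k$ along $Z$.

A {\em semibasic} form is a form in the $dx^i$ with coefficients depending
on $(x,y)$. We use Fedosov's operators
$\delta=dx^i\wedge\partial/\partial y^i$ and $\delta^{-1}$. On a semibasic
one-form, with scalar or vector values, the latter is
$(\delta^{-1}r)(y)=\int_0^1r_{sy}(y)\,ds$. Thus, near $Z$ and for $f$
vanishing on $Z$,
\begin{equation}\label{eq-norm}
\delta^{-1}r=f\quad\Longleftrightarrow\quad i_yr=Ef ,
\end{equation}
where $i_y$ inserts the tautological vector $y$, and $E$ acts on
components.

As in \cite{EW}, we look for an Ehresmann connection whose horizontal
vectors are $(u,-u+X(u))$, with $X=O_2$ a vector-valued semibasic one-form.
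The following theorem removes the analyticity hypothesis from
\cite[Theorem 2]{EW}.

\begin{theorem}\label{thm-ord}
For each smooth vertical vector field $a=O_3$, there is a unique germ along
$Z$ of a smooth $X=O_2$ such that the connection is flat and
$\delta^{-1}X=a$. It is analytic if the data are. Its leaves near $Z$ are
the fibres of the map $v\mapsto\gamma(\infty)$, where
$\nabla_t\dot\gamma=-\dot\gamma+(Ea)(\dot\gamma)$ and $\dot\gamma(0)=v$.
\end{theorem}

\pf
Apply Section \ref{sec-decay} to $\dot x=y$, $\nabla_ty=-y-z+Ea$,
$\nabla_tz=z$. The stable manifold is $z=0$, and $V=(y,-y+Ea)$. On $Z$ we
have $d\EXP(u,w)=u+w$. So, near $Z$, the integrable distribution
$\ker d\EXP$ consists of vectors $(u,-u+X(u))$ with $X=O_1$. It contains
$V$, whence $i_yX=Ea$.

Let $X^i_{kl}y^ldx^k$ be the linear part of $X$. Since $\nabla$ has no
torsion, the vanishing of the curvature on $Z$ says that
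$X^i_{kl}=X^i_{lk}$. Since $Ea=O_3$, we also have $X^i_{kl}y^ky^l=0$. Hence
$X=O_2$.

For any other solution, $V$ is again horizontal by (\ref{eq-norm}). Near
$0_p$, the projection to $Z$ along its leaves is therefore constant on the
trajectories of $V$, and so it equals $\EXP$. This determines the
connection.
\QED

The Taylor series of $X$ is the unique formal solution of \cite{EW}. For
$a=0$ the curves are $\gamma(t)=\exp((1-e^{-t})v)$, and we recover the
known equality $\EXP=\exp$.

\section{Hamiltonian connections}
\label{sec-sympl}

From now on $(P,\omega)$ is symplectic and $\nabla\omega=0$. For a covector
$\alpha$, define $\alpha^\sharp$ by $\omega(\alpha^\sharp,\cdot)=\alpha$.
For a function $a$ on $TP$, let $X_a=(d_ya)^\sharp$ be its fibrewise
Hamiltonian field, and put $\{a,b\}=X_ab=-\omega(X_a,X_b)$. Let $\partial$
be the exterior covariant derivative on semibasic forms, and let
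$\hat R(u_1,u_2)=\frac12\omega(y,R(u_1,u_2)y)$. For a semibasic one-form
$r$, put
\[
D_r=\partial-\delta+\{r,\cdot\},\qquad
F(r)=\hat R-\delta r+\partial r+\tfrac12\{r,r\}.
\]
The operator $D_r$ differentiates along the horizontal vectors
$(u,-u+X_{r(u)})$. The classical Fedosov equations, as in
\cite[Section 8]{EW}, are
\begin{equation}\label{eq-fed}
F(r)=0,\qquad \delta^{-1}r=f .
\end{equation}

We first express flatness by means of a closed two-form. Let $\theta$ and
$\nabla y$ be the vector-valued one-forms on $TP$ which send $(u,w)$ to $u$
and to $w$. Define
\[
\sigma_r=\pi^*\omega+d\bigl(\omega(y,\theta)+\tfrac12\omega(y,\nabla y)+r\bigr).
\]

\begin{lemma}\label{lem-rank}
$F(r)=0$ if and only if $\sigma_r$ has rank $n$ everywhere. In this case
$\ker\sigma_r$ is the horizontal distribution of $D_r$.
\end{lemma}

\pf
Take vectors $(u_i,w_i)$, $i=1,2$, and let $X_i=X_{r(u_i)}$. As
$d^\nabla\theta=0$ and $d^\nabla\nabla y=Ry$, the value of $\sigma_r$ on
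them is
\[
\omega(u_1+w_1,u_2+w_2)+(\hat R+\partial r)(u_1,u_2)
+\omega(X_2,w_1)-\omega(X_1,w_2).
\]
We have $\delta r(u_1,u_2)=\omega(X_2,u_1)-\omega(X_1,u_2)$ and
$\frac12\{r,r\}(u_1,u_2)=-\omega(X_1,X_2)$. The value above is therefore
\[
\omega(u_1+w_1-X_1,\;u_2+w_2-X_2)+F(r)(u_1,u_2).
\]
The first term has rank $n$ and has the horizontal space as its kernel.
The rank of $\sigma_r$ is thus $n$ plus that of $F(r)$.
\QED

Next we make $r$ an independent variable. On $N=TP\oplus TP$, with points
$(x,y,z)$, put $h=Ef$ and
\[
\Sigma=\pi^*\omega+d\bigl(\omega(y+z,\theta)+\tfrac12\omega(y,\nabla y)\bigr),
\qquad H=\omega(z,y)-h(x,y).
\]
We identify $r=\omega(z,\theta)$ with the graph of $z(x,y)$. On this graph,
$\Sigma$ restricts to $\sigma_r$ and $H$ to $i_yr-h$. If $\zeta$ denotes
the vertical component in the direction of $z$, the value of $\Sigma$ on
two vectors $(u_i,w_i,\zeta_i)$ is
\[
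\omega(u_1+w_1,u_2+w_2)+\hat R(u_1,u_2)+\omega(\zeta_1,u_2)-\omega(\zeta_2,u_1).
\]
So $\Sigma$ is symplectic. Define $W$ by $i_W\Sigma=-dH$. Here
\[
-dH(u,w,\zeta)=-\omega(\zeta,y)+\omega(X_h-z,w)+\partial h(u),
\]
and $\hat R(y,u)=-\omega(K(y),u)$ by (\ref{eq-K}). Comparing in turn the
coefficients of $\zeta$, $w$ and $u$, we find that $W$ is the system
\begin{equation}\label{eq-ham}
\dot x=y,\qquad \nabla_ty=-y-z+X_h,\qquad
\nabla_tz=z+K(y)-X_h+(\partial h)^\sharp .
\end{equation}
If $f=O_3$, this has the form (\ref{eq-sys}). We let $U$, $V$, $\phi_t$ and
$\EXP$ be the objects which Section \ref{sec-decay} attaches to it.

\begin{theorem}\label{thm-sympl}
Let $\nabla$ be a smooth torsion-free symplectic connection, and let
$f=O_3$ be a smooth function near $Z$.
\begin{enumerate}
\item[(a)] Equations (\ref{eq-fed}) have a unique germ along $Z$ of smooth
solution $r=O_2$, namely the stable manifold of (\ref{eq-ham}). Its Taylor
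series is the one given by Fedosov's iteration. It is analytic if the data
are.
\item[(b)] On $U$ we have $F(r)=0$, $i_yr=h$ and $\sigma_r=\EXP^*\omega$.
Thus $D_r$ is the connection along the fibres of $\EXP$, the field $V$ is
the horizontal lift of $y$, and each $\EXP_p:T_pP\cap U\to P$ is
symplectic.
\item[(c)] If $f=0$ and $v\in T_pP$ is small, then
$\EXP_p(v)=\lim_{t\to\infty}\gamma(t)$. Here $\gamma$ is the only solution
of (\ref{eq-third}) with $\dot\gamma(0)=v$ for which
$(\gamma,\dot\gamma,\nabla_t\dot\gamma)$ stays close to $(p,0,0)$.
\end{enumerate}
\end{theorem}

\pf
Let $r$ be given by the stable manifold; then $r=O_2$ by Lemma
\ref{lem-decay}. The function $H$ is constant along the trajectories of
$W$, and tends to zero along those over $U$. Hence $i_yr=h$.

The flow of $W$ preserves $\Sigma$, so $\phi_t^*\sigma_r=\sigma_r$ on $U$.
By (\ref{eq-decay}), $\phi_t$ converges with its derivatives to $\EXP$,
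regarded as a map into $Z$. The pullback of $\sigma_r$ to $Z$ is $\omega$.
Letting $t\to\infty$, we obtain
\[ \sigma_r=\EXP^*\omega . \]
This form has rank at most $n$. On a fibre $T_pP$ it restricts to the
constant form $\omega_p$, so its rank is exactly $n$ and $\EXP_p$ is
symplectic. Lemma \ref{lem-rank} gives $F(r)=0$ and identifies the
horizontal distribution with $\ker d\EXP$. This distribution contains $V$,
which projects to $y$. We have proved (b) and the existence in (a).

Conversely, let $r=O_2$ be any smooth solution. Its graph has dimension
$2n$ and codimension $n$ in $N$. By Lemma \ref{lem-rank}, the restriction
of $\Sigma$ to the graph has an $n$-dimensional kernel, so the graph is
coisotropic. Since $H$ vanishes on it, $W$ is tangent to it. Along the
trajectories in the graph, $\dot x=y$ and $\dot y=-y+O(|y|^2)$. Those which
start close enough to $(p_0,0,0)$ therefore remain in $O$. By Lemma
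\ref{lem-decay}, the graph is the stable manifold near $Z$.

Since $\delta\delta^{-1}+\delta^{-1}\delta$ is the identity on one-forms,
the Taylor series of $r$ satisfies
\[ r=\delta f+\delta^{-1}\bigl(\hat R+\partial r+\tfrac12\{r,r\}\bigr). \]
This is Fedosov's recursion, which determines each degree from the lower
ones. Finally, for $f=0$ the substitution $z=-y-\nabla_ty$ turns
(\ref{eq-ham}) into (\ref{eq-third}), and (c) follows from Lemma
\ref{lem-decay}.
\QED

\noindent{\bf Remark:} If $\omega=d\alpha$ locally, (\ref{eq-third}) is the
Euler--Lagrange equation of
\[ \int\Bigl(\alpha(\dot\gamma)+\tfrac12\,\omega(\dot\gamma,\nabla_t\dot\gamma)\Bigr)dt . \]
Indeed, for a compactly supported variation $u$, the integrand varies by
\[
\omega(u,\dot\gamma)+\tfrac12\omega(\nabla_tu,\nabla_t\dot\gamma)
+\tfrac12\omega\bigl(\dot\gamma,\nabla_t^2u+R(u,\dot\gamma)\dot\gamma\bigr)
\]
up to a total derivative. Integration by parts turns this into
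$\omega(\nabla_t^2\dot\gamma-\dot\gamma+K(\dot\gamma),u)$.
\medskip

By a {\em Darboux family} we mean a germ along $Z$ of a smooth map
$\Phi:TP\to P$ whose restrictions to the fibres satisfy $\Phi_p(0)=p$,
$d\Phi_p(0)=\mathrm{id}$ and $\Phi_p^*\omega=\omega_p$.

\begin{theorem}\label{thm-families}
For a fixed $\nabla$, the assignment $f\mapsto\EXP$ is a bijection from
germs along $Z$ of smooth functions $f=O_3$ onto Darboux families.
\end{theorem}

\pf
Given $\Phi$, the closed form $\tau=\Phi^*\omega-\sigma_0$ vanishes on
pairs of vertical vectors and at the points of $Z$. Its radial primitive
$r=\int_0^1m_s^*(i_E\tau)\,ds/s$ is therefore semibasic and $O_2$, and
$\sigma_r=\Phi^*\omega$. By Lemma \ref{lem-rank}, $r$ solves (\ref{eq-fed})
with $f=\delta^{-1}r$. The maps $\Phi$ and $\EXP$ have the same fibres
locally and agree on $Z$, so their germs are equal.

For injectivity, note that $\EXP$ determines $\sigma_r$ and hence $dr$. A
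semibasic one-form vanishing on $Z$ is the radial primitive of its
differential, so $r$ and $f$ are determined.
\QED

\section{Comparison with the deformation method}
\label{sec-moser}

In this section $f=0$. On $T_pP$, join $\omega_p$ to
$\tilde\omega=\exp_p^*\omega$ by the {\em linear path}
$\omega_t=\omega_p+t(\tilde\omega-\omega_p)$. Let
$\beta_t=\int_0^1m_s^*(i_E\dot\omega_t)\,ds/s$, define $\xi_t$ by
$i_{\xi_t}\omega_t=-\beta_t$, and let $\psi_t$ be the flow of $\xi_t$. Then
$M_p=\exp_p\circ\,\psi_1$ is the Darboux chart furnished by the method of
\cite{Mo,We}. We treat at the same time the variant which uses the {\em
dilation path} $\omega_t=t^{-2}m_t^*\tilde\omega$. Put
\[ K'(y)=(\nabla_yK)(y),\qquad Q(y)=\omega(K(y),K'(y)). \]
These have degrees four and seven in $y$.

\begin{theorem}\label{thm-moser}
\begin{enumerate}
\item[(a)] If $K(y)$ is a multiple of $y$ for all $y\in TP$, then
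$M_p=\EXP_p$ near $0$. This applies to all symplectic connections on
surfaces, and to all connections of Ricci type.
\item[(b)] For every symplectic connection,
\[
\exp_p^{-1}M_p(y)-\exp_p^{-1}\EXP_p(y)=\kappa\,X_Q(y)+O(|y|^7),
\]
with $\kappa=1/3360$ for the linear path and $\kappa=1/50400$ for the
dilation path.
\item[(c)] If $\dim P\geq4$, then $X_Q\not\equiv0$ on $T_pP$ for an open
dense set of $2$-jets of symplectic connections at $p$. For these, $M_p$
and $\EXP_p$ have different $6$-jets.
\end{enumerate}
\end{theorem}

\pf
Let $\ell(y)=\exp_x^{-1}\EXP_x(y)$ for $y\in T_xP$. On $T_pP$, the map
$\chi=\ell^{-1}\circ\psi_1$ preserves $\omega_p$ and is tangent to the
identity. If $c(s)$ is a geodesic and $Y$ a Jacobi field along it, the
function $g=\omega(c',Y)$ satisfies
\begin{equation}\label{eq-jac}
g''=-2\,\omega(K(c'),Y).
\end{equation}
For $c(s)=\exp_p(sy)$, $Y(0)=0$ and $Y'(0)=u$, we have
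$g(1)=(i_E\tilde\omega)_y(u)$.

\smallskip
(a) We may write $K(y)=\varrho(y)y$, with $\varrho$ quadratic. In a parallel
frame along the curve of Theorem \ref{thm-sympl}(c), each component of
$\dot\gamma$ satisfies $\ddot k=(1-\varrho(\dot\gamma))k$ and tends to
zero. For small $v$ the coefficient is positive, so by the maximum
principle a component which vanishes initially vanishes identically. Hence
$\gamma$ runs along the geodesic tangent to $v$, and $\ell(v)\in\real v$.

Equation (\ref{eq-jac}) now reads $g''=-2\varrho(c')g$. So
$i_E\tilde\omega$ is a multiple of $\lambda=i_E\omega_p$ by a function
equal to $1$ at the origin. The same is true of $i_E\omega_t$, and
$\beta_t$ is also a multiple of $\lambda$. Thus $\xi_t$ is radial, and
$\chi(y)=\nu(y)y$ with $\nu\to1$ at $0$. The smooth form
$\chi^*\lambda-\lambda=(\nu^2-1)\lambda$ is closed and annihilates $E$. It
is therefore invariant under dilations, hence zero, and $\nu=1$.

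On a surface the hypothesis follows from $\omega(K(y),y)=0$. For a
connection of Ricci type \cite{BCGRS}, the curvature tensor is a linear
combination of products of $\omega$ with the Ricci tensor, so
(\ref{eq-K}) is a constant multiple of $\mathrm{Ric}(y,y)\,\omega(y,u)$.

\smallskip
(b) We compute $\omega(\psi_1(y),y)$ and $\omega(\ell(y),y)$ through degree
seven.

{\em Step 1: the deformation method.} In a parallel frame along
$c(s)=\exp_p(sy)$, we have $K(c'(s))=K+sK'+O_5$ and $Y(s)=su+O_2u$.
Integrating (\ref{eq-jac}) twice gives
\[ i_E\tilde\omega=\omega\bigl(y-\tfrac13K-\tfrac16K',\,\cdot\bigr)+O_5 . \]
Put $(a,b)=(t,t)$ for the linear path and $(a,b)=(t^2,t^3)$ for the
dilation path. Then
\begin{gather*}
i_E(\omega_t-\omega_p)=-\omega\bigl(\tfrac a3K+\tfrac b6K',\,\cdot\bigr)+O_5,\\
\xi_t=\tfrac{\dot a}{12}K+\tfrac{\dot b}{30}K'+O_5,\qquad
\psi_t=y+\tfrac a{12}K+\tfrac b{30}K'+O_5 .
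\end{gather*}
The identity $\omega_t(E,\xi_t)=\beta_t(E)=0$ holds exactly. It yields
\[
\omega(\xi_t(y),y)=\bigl(i_E(\omega_t-\omega_p)\bigr)(\xi_t)
=\Bigl(\frac{\dot ab}{72}-\frac{a\dot b}{90}\Bigr)Q+O_8 .
\]
Consequently
\[
\frac d{dt}\,\omega(\psi_t,y)
=\omega(\xi_t(\psi_t),\psi_t)-\omega(\xi_t(\psi_t),\psi_t-y)
=\Bigl(\frac{\dot ab}{90}-\frac{a\dot b}{120}\Bigr)Q+O_8 ,
\]
and integration gives
\begin{equation}\label{eq-moser}
\omega(\psi_1(y),y)=
\begin{cases}\phantom{-}Q/720+O_8&\text{(linear path)},\\
-Q/1800+O_8&\text{(dilation path)}.\end{cases}
\end{equation}

{\em Step 2: Fedosov's mapping.} Here $V=(y,-y-z)$. Covariant
differentiation along $V$ multiplies the lowest term of a Taylor series, of
degree $k$, by $-k$. Since $\nabla_Vz=z+K$ and $z=O_2$, it follows that
$z=O_3$. On a term of degree $k$, the operator $\nabla_V$ then acts as $-k$
plus the horizontal derivative along $y$, with an error $O_{k+2}$. Comparing
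degrees three and four, we get
\[ z=-\tfrac14K-\tfrac1{20}K'+O_5 . \]

Consider the Jacobi field along $s\mapsto\exp_x(s\ell)$ with $Y(0)=u$ and
$Y(1)=0$, and write $Y'(0)=-u+Ju$. Then $J=O_2$ and $J\ell=0$. Since
$\EXP$ is constant along $V$, we have $\nabla_V\ell=-y+Jy$. With
$\epsilon=y-\ell=O_2$, this becomes
\[ \nabla_V\ell=-y+J\epsilon,\qquad \nabla_V\epsilon=-z-J\epsilon . \]
The second equation shows that $\epsilon=O_3$, and then that
\[ \epsilon=-\tfrac1{12}K-\tfrac1{30}K'+O_5 . \]
For the same Jacobi field, $Y(s)=(1-s)u+O_2u$, $g(1)=0$ and
$g(0)+g'(0)=\omega(\ell,Ju)$. Taylor's formula and (\ref{eq-jac}) give
\[
\omega(\ell,Ju)=-\int_0^1(1-s)g''\,ds
=\omega\bigl(\tfrac23K+\tfrac16K'+O_5,\;u\bigr).
\]

Let $\Theta=\omega(\ell,y)$. The normalization says that $\omega(z,y)=0$,
and $\omega(\epsilon,J\epsilon)=O_8$. Hence
\[
V\Theta+\Theta=\omega(\epsilon,z)-\omega(\ell,J\epsilon)+O_8
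=\Bigl(\frac1{240}-\frac1{120}\Bigr)Q+\Bigl(\frac1{45}-\frac1{72}\Bigr)Q+O_8 .
\]
The right side is $Q/240+O_8$. As $\Theta=O_2$, and $V+1$ multiplies a
lowest term of degree $k$ by $1-k$, we conclude that
\begin{equation}\label{eq-theta}
\omega(\ell(y),y)=-Q/1440+O_8 .
\end{equation}

{\em Step 3.} Suppose that $\chi-\mathrm{id}=O_k$, with $k\geq2$. Since
$\chi$ is symplectic, its term of degree $k$ is $X_S$ for a homogeneous
polynomial $S$ of degree $k+1$. Then $\psi_1-\ell=X_S+O_{k+1}$, so
\[ \omega(\psi_1-\ell,y)=(k+1)S+O_{k+2}. \]
By (\ref{eq-moser}) and (\ref{eq-theta}), $S=0$ for $k=2,\dots,5$ in
succession. For $k=6$ we find $7S=Q/480$ for the linear path, and
$7S=Q/7200$ for the dilation path.

\smallskip
(c) In Darboux coordinates, a symplectic connection is given by an
arbitrary totally symmetric array of functions $\Gamma_{ijk}$. The
coefficients of $Q$ at $p$ are polynomials in its $2$-jet, so one example
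with $Q\neq0$ suffices. Products with a flat factor reduce us to
dimension four.

On $\real^4$, take $\omega=dx_1\wedge dx_2+dx_3\wedge dx_4$ and
\[ \nabla_{\partial_3}\partial_3=\bigl(x_1+\tfrac12x_2^2\bigr)\partial_4 , \]
with all other Christoffel symbols zero. This connection is torsion-free
and symplectic, and
\[
K(y)=\tfrac12y_3^3\,(x_2\partial_1-\partial_2)
+\tfrac12y_3^2\,(y_1+x_2y_2)\,\partial_4 .
\]
At the origin $K'=\frac12y_2y_3^3\,\partial_1+\frac12y_2^2y_3^2\,\partial_4$,
so $Q=\frac14y_2y_3^6$.
\QED

\noindent{\bf Remark:} The example can be integrated by hand, which checks
the constants. Take $p=0$ and $v=c\,\partial_3$, and put $\mu=c^3/2$ and
$s=e^{-t}$. Equation (\ref{eq-third}) gives $y_3=cs$ and
\[ \ddot y_2-y_2=\mu s^3,\qquad \ddot y_1-y_1=-\mu s^3x_2 . \]
The decaying solution of $\ddot y-y=s^k$ with $y(0)=0$ is
$(s^k-s)/(k^2-1)$, and its integral over $t\geq0$ is $-1/(k(k+1))$. Hence
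$x_2=\mu(-\frac1{12}+\frac s8-\frac{s^3}{24})$, and the first coordinate of
$\EXP_0(v)$ is
\[
\mu^2\Bigl(-\frac1{144}+\frac1{160}-\frac1{1008}\Bigr)=-\frac{17\mu^2}{10080}.
\]
For the linear path, the first three components of $\xi_t$ at $y_3=c$ are
$(\mu y_2/30,-\mu/12,0)$. The first coordinate of $M_0(v)$ is therefore
$-\mu^2/720=-14\mu^2/10080$. The difference is $\mu^2/3360$, in agreement
with (b), since $X_Q(v)=\mu^2\partial_1$.

\section{The quantum exponential map}
\label{sec-quantum}

Let $r_0$ be the solution given by Theorem \ref{thm-sympl} on $U$, and put
$D_0=D_{r_0}$. The projection $\pi$ identifies each horizontal space with a
tangent space of $P$. Semibasic forms on $U$ thereby become differential
forms along the leaves, $D_0$ becomes the leafwise exterior derivative, and
$i_y$ becomes $i_V$. Since $V$ is tangent to the leaves, $\phi_t$ acts on
these forms, and we can define
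\[ I\beta=-\int_0^\infty\phi_t^*(i_y\beta)\,dt . \]
Let $\Pi\beta=\EXP^*(\beta|_Z)$ for functions, and $\Pi\beta=0$ for forms of
positive degree.

\begin{lemma}\label{lem-hom}
$I$ maps smooth semibasic forms on $U$ to smooth ones whose coefficients
vanish on $Z$, and
\begin{equation}\label{eq-hom}
D_0I+ID_0=\mathrm{id}-\Pi,\qquad i_yI=0 .
\end{equation}
For analytic data, $I$ preserves analyticity. Moreover, each $0_p$ then has
arbitrarily small complex neighborhoods on which $I$ preserves
holomorphic forms.
\end{lemma}

\pf
On horizontal vectors $e_1,e_2,\dots$, the integrand has the value
\[ \beta_{\phi_t}(y_t,dx_t(e_1),dx_t(e_2),\dots). \]
It is zero at the points of $Z$. By (\ref{eq-decay}), it is locally
$O(e^{-t/2})$ together with all its derivatives. So $I\beta$ is smooth, and
we may differentiate under the integral sign.

For horizontal $e$ we have $dx_t(e)\to d\EXP(e)=0$. Hence
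$\phi_t^*\beta\to\Pi\beta$. The first identity follows by integrating
Cartan's formula $\frac d{dt}\phi_t^*=\phi_t^*(i_VD_0+D_0i_V)$. The second
holds because $i_V$ commutes with $\phi_t^*$ and $i_V^2=0$.

In the analytic case, extend $V$ holomorphically in a chart about $p$. It
has the form $\dot x=y$, $\dot y=-y+O(|y|^2)$. For small $\eta$, the
function $|x-p|+2|y|$ is therefore nonincreasing along trajectories in the
complex domain $\{|x-p|+2|y|<\eta\}$, and $|y_t|\leq e^{-t/2}|y|$ there.
The trajectories issuing from a compact subset thus stay in a compact
subset, and the derivatives of $x_t$ are locally bounded by Cauchy's
estimates. So the integral converges locally uniformly for every
holomorphic $\beta$ on this domain. Analyticity spreads to the rest of $U$
through the formula
$I\beta=\phi_T^*I\beta-\int_0^T\phi_t^*(i_y\beta)\,dt$.
\QED

The fibrewise Moyal product $\circ$ is bidifferential in each order of
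$\hbar$, so it is defined on semibasic forms with coefficients in
$C^\infty(U,\mathbb{C})[[\hbar]]$. We use Fedosov's convention, in which
the graded commutator satisfies
$\{a,b\}_\hbar:=\frac i\hbar[a,b]=\{a,b\}+O(\hbar^2)$. Put
\[
D^\hbar_r=\partial-\delta+\{r,\cdot\}_\hbar,\qquad
F_\hbar(r)=\hat R-\delta r+\partial r+\tfrac12\{r,r\}_\hbar .
\]
For every $r$, the operator $D_r^\hbar$ is a derivation of $\circ$, and
\begin{equation}\label{eq-bianchi}
(D_r^\hbar)^2=\{F_\hbar(r),\cdot\}_\hbar,\qquad D_r^\hbar F_\hbar(r)=0 .
\end{equation}
These identities are proved in \cite{F1} for power series in $y$. At each
order in $\hbar$ they involve only finitely many derivatives at a point, so
they hold for smooth coefficients too.

\begin{theorem}\label{thm-quantum}
Let $\Omega=\sum_{k\geq1}\hbar^k\Omega_k$ be a series of closed two-forms
on $P$.
\begin{enumerate}
\item[(a)] There is exactly one series $r=r_0+\sum_{k\geq1}\hbar^kr_k$ of
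smooth semibasic one-forms on $U$ with $F_\hbar(r)=\Omega$ and $i_yr_k=0$
for $k\geq1$.
\item[(b)] Write $D=D_r^\hbar=D_0+\Delta$. Each $a\in C^\infty(P)[[\hbar]]$
is the restriction to $Z$ of exactly one $D$-flat element of
$C^\infty(U)[[\hbar]]$, namely
\begin{equation}\label{eq-qexp}
\cale(a)=\sum_{j\geq0}(-I\Delta)^j\,\EXP^*a .
\end{equation}
\item[(c)] The Taylor series of $r$ and $\cale(a)$ along $Z$ are Fedosov's
connection form and flat section for the data $(\nabla,\Omega,f)$. Hence
$\cale$ embeds Fedosov's star product algebra in
$(C^\infty(U)[[\hbar]],\circ)$.
\item[(d)] For analytic data, all coefficients of $r$ and $\cale(a)$ are
analytic on $U$. If the coefficients of $\Omega$ and $a$ are holomorphic on
a common complex neighborhood of $p$, the Taylor series in (c) converge on
a ball in $T_pP$ which does not depend on the order in $\hbar$.
\end{enumerate}
\end{theorem}

\pf
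(a) Suppose that $r'=r_0+\dots+\hbar^{k-1}r_{k-1}$ satisfies
\[ F_\hbar(r')-\Omega=\hbar^k\beta_k+O(\hbar^{k+1}), \]
as is the case for $k=1$. The form $\Omega$ is central and closed, so the
second identity in (\ref{eq-bianchi}) gives $D_0\beta_k=0$. The conditions
on the next coefficient are $D_0r_k=-\beta_k$ and $i_yr_k=0$. By
(\ref{eq-hom}), they are met by $r_k=-I\beta_k$. Conversely, they imply
$Ir_k=0$, and hence $r_k=ID_0r_k=-I\beta_k$.

(b) We have $D^2=0$ and $\Delta=O(\hbar)$. If $Db=0$ and $b|_Z=a$, then
(\ref{eq-hom}) gives $b=\EXP^*a-I\Delta b$, whose only solution is
(\ref{eq-qexp}).

Conversely, let $b=\cale(a)$. Then $b|_Z=a$ by Lemma \ref{lem-hom}.
Comparing $b=\EXP^*a-I\Delta b$ with $b=\EXP^*a+ID_0b$, we see that the
one-form $\gamma=Db$ satisfies $I\gamma=0$. It also satisfies $D\gamma=0$,
so $\gamma=ID_0\gamma=-I\Delta\gamma$. Since $\Delta=O(\hbar)$, this forces
$\gamma=0$.

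(c) The Taylor series satisfy Fedosov's recursions
\begin{align*}
r&=\delta f+\delta^{-1}\bigl(\hat R-\Omega+\partial r+\tfrac12\{r,r\}_\hbar\bigr),\\
\cale(a)&=a+\delta^{-1}\bigl(\partial\cale(a)+\{r,\cale(a)\}_\hbar\bigr)
\end{align*}
of \cite{F1,F2}. Give $y$ degree one and $\hbar$ degree two. Then $r$ has
degree at least two, so the recursions determine both series. The product
$\cale(a)\circ\cale(b)$ is flat, and its restriction to $Z$ is by
definition Fedosov's $a*b$. By (b) it equals $\cale(a*b)$.

(d) Each coefficient is obtained from $r_0$, $\EXP$ and the data by
finitely many applications of $I$ and of analytic differential and
bidifferential operators. By Lemma \ref{lem-hom}, these preserve
analyticity on $U$. They also preserve holomorphy on one fixed complex
domain $\{|x-p|+2|y|<\eta\}$, with $\eta$ chosen so small that $r_0$,
$\EXP$ and all the data are holomorphic there.
\QED

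\noindent{\bf Remark:} For an open set $P'\subset P$, the set
$\EXP^{-1}(P')$ is invariant under $\phi_t$. It follows from
(\ref{eq-qexp}) that the germ of $\cale(a)$ at $v$ depends only on the germ
of $a$ at $\EXP(v)$. In this sense the quantum exponential mapping proposed
in \cite{EW} exists on an actual neighborhood of the zero section, and lies
over the classical one.

\end{document}
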